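\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{How many trees does it take to identify the seed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree grown by uniform or preferential attachment never entirely forgets its seed. The seed can therefore be identified from sufficiently many independent unlabeled trees grown from it. We show that, for seeds with $\ell$ vertices, the number of trees required in the worst case is a stretched exponential in $\ell$. For every seed, $\exp(O(\ell^{13/15}\log \ell))$ trees suffice, however large they have grown. On the other hand, $\exp(\Omega(\sqrt{\ell}))$ trees are necessary, even for seeds of maximum degree three. Both bounds come from estimates on how close, in total variation, the distributions generated by two different seeds can be.
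\end{abstract}

\section{Introduction}

Many networks are observed only after they have been growing for a long time, and no record is kept of the order in which their vertices arrived. \emph{Network archeology} (Navlakha and Kingsford \cite{NaKi11}) asks what such an observation reveals about the beginning of the process.

The question has been studied most thoroughly for trees. One starts from a finite tree, the \emph{seed}, and adds leaves one at a time. Under \emph{uniform attachment} all vertices are equally likely to receive the next leaf. Under \emph{preferential attachment} the probability is an increasing affine function of the degree.

Much is known about \emph{locating} the origin of such a tree. For a single initial vertex, see Bubeck, Devroye, and Lugosi \cite{BuDeLu17}, Crane and Xu \cite{CrXu21}, Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu \cite{AdFo24}, and, in the presence of noise, Devroye, Lugosi, and Maitra \cite{DeLuMa26}. Lugosi and Pereira \cite{LuPe19} locate seeds that are known to be paths, stars, or random recursive trees. They ask how far a seed can be identified in general, and how the difficulty depends on its structure. Devroye and Reddad \cite{DeRe19} give confidence sets for the vertices of an arbitrary seed.

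About the \emph{shape} of an unknown seed, the basic theorem is qualitative: two non-isomorphic seeds with at least three vertices generate distributions whose total variation distance stays bounded away from zero as the trees grow. For linear preferential attachment this was conjectured, and proved for seeds with different degree profiles, by Bubeck, Mossel, and R\'acz \cite{BuMoRa15}, and proved in full by Curien, Duquesne, Kortchemski, and Manolescu \cite{CuDuKoMa15}. Bubeck, Eldan, Mossel, and R\'acz \cite{BuElMoRa17} proved it for uniform attachment, and Marchand and Manolescu \cite{MaMa20} for affine rules. These papers do not estimate the distance in terms of the size of the seed. They thus leave open the estimation version of the problem, raised in \cite{BuMoRa15}: the seed is determined by the law of the tree, but how much data does it take to learn it?

In this paper we show that the answer is neither polynomial nor exponential. Among seeds with $\ell$ vertices, the smallest distance lies between $\exp(-C\ell^{13/15}\log\ell)$ and $\exp(-c\sqrt{\ell})$. The number of independent trees needed to identify the seed obeys the reciprocal bounds. The hard seeds have maximum degree three, and small copies of them occur inside almost every random recursive tree. As far as we know, these are the first bounds on this quantity in either direction. The two exponents do not match, and we do not determine the true one.

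Our statistics are moments of subtree sizes, as in \cite{BuElMoRa17}, where the method of \cite{CuDuKoMa15} was adapted to uniform attachment. There the degree of the moments may be as large as the seed. Our main new step shows that degree $O(\ell^{4/5})$ separates rooted trees. To remove the root we use an estimate for polynomials on a short arc, an idea of Borwein and Erd\'elyi \cite{BoEr97} that was applied to trace reconstruction by De, O'Donnell, and Servedio \cite{DeODSe19} and by Nazarov and Peres \cite{NaPe17}. The hard seeds are unordered relatives of the Prouhet--Thue--Morse words, which give lower bounds for reconstructing a sequence from its subsequences \cite{MaMe91}.

Section \ref{sec:setup} describes the model and the results, and Section \ref{sec:proofs} contains the proofs. One arithmetic lemma is deferred to the Appendix.

\section{Setup and results}
\label{sec:setup}

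Fix a rational number $\kappa\in[0,1)$, and give a vertex $v$ of a tree the \emph{weight}
\[
1-2\kappa+\kappa\deg(v)~.
\]
Let $S$ be a tree with $\ell\ge 2$ vertices. Set $T_\ell=S$, and obtain $T_{n+1}$ from $T_n$ by joining a new vertex to a vertex chosen with probability proportional to its weight. The case $\kappa=0$ is uniform attachment and $\kappa=1/2$ is linear preferential attachment. The other values give all affine rules with a rational parameter. Throughout, $c$ and $C$ denote positive constants that depend only on $\kappa$.

Only the isomorphism class of $T_n$ is observed. For two seeds $S,S'$ with $\ell$ vertices, let $\delta_n(S,S')$ be the total variation distance between the resulting distributions. It is nonincreasing in $n$, because the observer can continue the growth. We write
\[
\delta(S,S')=\lim_{n\to\infty}\delta_n(S,S')~.
\]
A \emph{seed-identification algorithm} knows $\kappa$ and $\ell$, receives $N$ independent unlabeled copies of $T_n$, and outputs a tree with $\ell$ vertices. It succeeds if this tree is isomorphic to $S$. We do not restrict its running time.

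\subsection{Identifying an arbitrary seed}

Our main positive result is a quantitative form of the theorems of \cite{BuElMoRa17,CuDuKoMa15,MaMa20}.

\begin{theorem}
\label{thm:upper}
For all sufficiently large $\ell$, any two non-isomorphic trees $S,S'$ with $\ell$ vertices satisfy
\[
\delta(S,S')\ge \exp\left(-C\ell^{13/15}\log\ell\right)~.
\]
Moreover, let $\epsilon\in(0,1/2)$ and $n\ge\ell$. If
\[
N\ge \exp\left(C\ell^{13/15}\log\ell\right)\log(1/\epsilon)~,
\]
then there is a seed-identification algorithm that succeeds with probability at least $1-\epsilon$ for every seed with $\ell$ vertices.
\end{theorem}

The bound does not depend on $n$, and it assumes nothing about the structure of the seed.

\subsection{Seeds that are hard to tell apart}

The stretched exponential cannot be replaced by a polynomial. This is so even if the tree has only tripled in size.

\begin{theorem}
\label{thm:lower}
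For all sufficiently large $\ell$ there are non-isomorphic trees $S,S'$ with $\ell$ vertices and maximum degree three such that, for all $n\ge 3\ell$,
\[
\delta_n(S,S')\le \exp\left(-c\sqrt{\ell}\right)~.
\]
Consequently, any algorithm that succeeds with probability at least $3/4$ for both seeds needs $N\ge \frac12\exp(c\sqrt{\ell})$.
\end{theorem}

Thus the worst-case value of $\log\log N/\log\ell$ is asymptotically between $1/2$ and $13/15$. We suspect that $1/2$ is correct, but we have no proof.

\subsection{Identifying the first generations}

The seeds of Theorem \ref{thm:lower} are highly structured. On a smaller scale, however, the same obstruction is present in the random seeds considered in \cite{LuPe19}.

\begin{theorem}
\label{thm:random}
Let $S$ be a uniform random recursive tree with $\ell$ vertices. With probability tending to one as $\ell\to\infty$, there is a tree $S'$ with $\ell$ vertices, not isomorphic to $S$, such that
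\[
\delta(S,S')\le \exp\left(-c\sqrt{\log\ell}\right)~.
\]
\end{theorem}

In particular, a typical seed has a rival from which it cannot be distinguished using a number of large trees that is polylogarithmic in $\ell$.

\section{Proofs}
\label{sec:proofs}

We first describe the statistics on which the proof of Theorem \ref{thm:upper} rests. We write $u^{(j)}=u(u+1)\cdots(u+j-1)$, and $|a|$ for the number of vertices of a tree or forest $a$.

\subsection{Masses and shapes}
\label{sec:masses}

We use the standard embedding in continuous time (see \cite{AtKa68,RuToVa07}), in which each vertex gives birth to new neighbors at a rate equal to its weight. Vertices not present at time zero are called \emph{new}.

A \emph{planted tree} is a finite rooted tree, up to isomorphism, whose root is regarded as having one more edge leading to the outside. In a planted tree, a vertex with $r$ children has weight $\lambda_r=1-\kappa+\kappa r$. The one-vertex planted tree is denoted by $\bullet$. Deleting an edge of a tree leaves two \emph{branches}, each planted at an endpoint of that edge. The two branches evolve independently.

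The total weight of a planted tree $a$ is $|a|-\kappa$, and that of the seed is $\ell-2\kappa$. Every birth increases the total weight by one. Hence the total weight is a Yule process, independent of the sequence of trees visited. It follows that $e^{-t}$ times the size at time $t$ converges almost surely to a gamma variable whose parameter is the initial weight. We call this limit the \emph{mass}. Every branch of the infinite tree has a mass in the same way, and $x(u)$ denotes the mass of the subtree of a new vertex $u$.

The births to a vertex of initial weight $\lambda$ form a Poisson process if $\kappa=0$. Otherwise they form a Cox process with intensity $\kappa Ge^{\kappa t}$, where $G$ is gamma with parameter $\lambda/\kappa$. In both cases their $i$-th factorial moment density is
\begin{equation}
\label{eq:factorial}
\lambda(\lambda+\kappa)\cdots(\lambda+(i-1)\kappa)\,e^{\kappa(t_1+\cdots+t_i)}~.
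\end{equation}
A vertex born at time $t$ starts an independent copy of the process grown from $\bullet$, with all masses multiplied by $e^{-t}$. So the sum of $x(u)^j$ over the new children $u$ of the vertex has expectation $\lambda(1-\kappa)^{(j)}/(j-\kappa)$.

For $j=1$ this equals $\lambda$. Hence the mass of a subtree and the sum of the masses below the children of its root have the same expectation. The former is at least the latter, so they are equal almost surely. The masses therefore define a measure $x$ on the rays (ends) of the infinite tree; compare \cite{EvGrWa12}.

For $j\ge2$, each further generation of new vertices multiplies the expected sum by $(1-\kappa)/(j-\kappa)\le1/2$. Thus $x$ has no atoms, and for a seed with $\ell$ vertices,
\begin{equation}
\label{eq:newmass}
\EXP\sum_{u\text{ new}}x(u)^j\le 2\ell\, j!\qquad(j\ge2)~.
\end{equation}
If $W$ is the total mass, then the infinite tree and the measure $x/W$ are functions of the sequence of trees visited. They are therefore independent of $W$.

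The \emph{shape} of $w$ distinct numbered rays starting at a root is the array that records, for each pair of them, how many edges they share. We write $|\sigma|=w$ for such a shape $\sigma$. There is a single shape with $w=0$ and a single shape with $w=1$. For the process grown from a planted tree $a$, put
\[
M_a(\sigma)=\EXP\, x^{\otimes w}\{\text{the $w$ rays have shape }\sigma\}~,
\]
with $M_a(\emptyset)=1$. The independence of $W$ and $x/W$ gives
\begin{equation}
\label{eq:marginals}
\sum_{|\sigma|=w}M_a(\sigma)=(|a|-\kappa)^{(w)}~,\qquad
\sum_{\sigma'}M_a(\sigma')=(|a|-\kappa+|\sigma|)\,M_a(\sigma)~,
\end{equation}
where $\sigma'$ ranges over the extensions of $\sigma$ by one more ray.

We record these moments in formal power series. For each nonempty shape take a variable $h_\sigma$ of degree $|\sigma|$, identifying shapes that differ only in the numbering of the rays. The \emph{valuation} $\val$ of a series is the least degree in which it has a nonzero term. Define
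\[
z_a=1+\sum_{\sigma\ne\emptyset}\frac{M_a(\sigma)}{|\sigma|!}\,h_\sigma~,\qquad
\nu=\sum_{\sigma\ne\emptyset}\frac{M_\bullet(\sigma)}{(|\sigma|-\kappa)\,|\sigma|!}\,h_\sigma~.
\]

Group the rays of a shape $\sigma$ according to the child of the root through which they pass. Seen from that child, each group has a shape of its own. Up to numbering, $\sigma$ and the multiset of these shapes $\sigma_1,\ldots,\sigma_i$ determine each other. Let $Z_a$ be obtained from $z_a$ by replacing each $h_\sigma$ by $h_{\sigma_1}\cdots h_{\sigma_i}$. Then
\[
Z_a=\EXP\prod_{u}\left(1+\sum_{\sigma\ne\emptyset}\frac{x_u^{\otimes|\sigma|}\{\sigma\}}{|\sigma|!}\,h_\sigma\right)~,
\]
where $u$ ranges over the children of the root in the infinite tree and $x_u$ is the mass measure below $u$.

Let $\alpha(a)$ be the forest, that is, the multiset of planted trees, obtained by deleting the root of $a$. Suppose it consists of $r$ trees. Each $b\in\alpha(a)$ contributes an independent factor with mean $z_b$. By \eqref{eq:factorial}, the new children contribute $(1-\kappa\nu)^{-\lambda_r/\kappa}$, to be read as $e^\nu$ when $\kappa=0$. Therefore
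\begin{equation}
\label{eq:product}
Z_a=Z_\bullet\prod_{b\in\alpha(a)}\frac{z_b}{1-\kappa\nu}~,
\end{equation}
and $Z_\bullet$ has constant term one.

\subsection{Few rays separate planted trees}
\label{sec:rays}

Introduce a variable $y_b$ for each planted tree $b$. Monomials $y^\alpha$ then correspond to forests $\alpha$. For a real polynomial $X$ in these variables, define its \emph{size} $s(X)$ as the sum of $|\alpha|$ over the monomials $y^\alpha$ that have a nonzero coefficient. Define its \emph{order} $\ord X$ as the valuation of the series obtained by substituting $y_b=z_b/(1-\kappa\nu)$. By \eqref{eq:product},
\begin{equation}
\label{eq:order}
\begin{aligned}
\ord\sum_a c_a\,y^{\alpha(a)}&=\val\sum_a c_aZ_a=\val\sum_a c_az_a\\
&=\min\Big\{|\sigma|:\sum_a c_aM_a(\sigma)\ne0\Big\}~.
\end{aligned}
\end{equation}
The next proposition is the heart of the proof. It says that the moments of distinct planted trees are linearly independent already for a number of rays that is sublinear in their total size.

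\begin{proposition}
\label{prop:order}
Let $f(s)=4s^{4/5}$. Every nonzero polynomial $X$ satisfies $\ord X\le f(s(X))$.
\end{proposition}

\begin{proof}
We use induction on $s=s(X)$. The series substituted for the variables have constant term one. So a monomial has order zero, and dividing by a monomial does not change the order. We may thus assume that $X$ has $k\ge2$ monomials with no common factor. The plan is to delete monomials by operations that lower the order only a little.

\medskip\noindent
\emph{Step 1: forests of different sizes.}
Fix $m$, and multiply the coefficient of every $y^\alpha$ by $|\alpha|-m$. By \eqref{eq:order} and the second identity in \eqref{eq:marginals}, this lowers the order by at most one. It deletes exactly the monomials with $|\alpha|=m$.

Suppose the forests of $X$ have $d\ge2$ different sizes. Then $d(d-1)/2\le s$, so $d-1\le\sqrt{2s}$. Keep the size class that contributes least to $s$, and delete the others. By induction,
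\[
\ord X\le\sqrt{2s}+f(s/2)\le f(s)~,
\]
since $4(1-2^{-4/5})>\sqrt2$. From now on, all $k$ forests have size $s/k$.

\medskip\noindent
\emph{Step 2: counting the copies of one tree.}
Let $B$ be the set of planted trees whose variables occur in $X$, and put $s'=\sum_{b\in B}|b|\le s$. We claim that $\nu$ and the series $z_b-1$, $b\in B$, remain linearly independent after all terms of degree greater than $f(s')$ are dropped.

Suppose that $c_0\nu+\sum_b c_b(z_b-1)$ has valuation greater than $f(s')$. Summing over the shapes with $w$ rays and using \eqref{eq:marginals}, we get
\[
c_0(1-\kappa)^{(w-1)}+\sum_{b\in B}c_b\,(|b|-\kappa)\,(|b|+1-\kappa)^{(w-1)}=0
\qquad(1\le w\le f(s'))~.
\]
The trees in $B$ have $d\le\sqrt{2s'}$ different sizes, and $d+1\le f(s')$. The functions $m\mapsto(m+1-\kappa)^{(w-1)}$, $1\le w\le d+1$, span all polynomials of degree at most $d$. Interpolating at $0$ and at the $d$ sizes shows that $c_0=0$ and that $\sum_{|b|=m}c_b=0$ for every $m$.

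In particular $\sum_b c_b=0$, so $\sum_b c_bz_b$ has valuation greater than $f(s')$. By \eqref{eq:order}, this valuation is the order of $\sum_b c_by^{\alpha(b)}$, a polynomial of size less than $s'$. The induction hypothesis forces every $c_b$ to vanish. This proves the claim.

Fix $b\in B$. By the claim, there is a finite real linear combination $D$ of the derivatives $\partial/\partial h_\sigma$ with $|\sigma|\le f(s')$ such that
\[
D\nu=0~,\qquad Dz_b=1~,\qquad Dz_{b'}=0\quad\text{for }b'\in B\setminus\{b\}~.
\]
The operator $D$ lowers valuations by at most $f(s')$. On substituted polynomials in the variables of $B$, it acts as $(1-\kappa\nu)^{-1}\partial/\partial y_b$. Consequently, for every $m$, the operator $y_b\,\partial/\partial y_b-m$ lowers the order of such a polynomial by at most $f(s')$. It deletes exactly the monomials in which $y_b$ has exponent $m$.

\medskip\noindent
\emph{Step 3: choosing the tree.}
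Let $o_b$ be the sum of the exponents of $y_b$ over the $k$ monomials, and let $o=\min_{b\in B}o_b$. Since $s=\sum_b o_b|b|$, we have $s'\le s/o$.

Take $b$ with $o_b=o$. As there is no common factor, the exponent of $y_b$ takes $d\ge2$ different values. Suppose the least frequent value is taken $r$ times. Then
\[
k\ge rd\qquad\text{and}\qquad o\ge rd(d-1)/2~.
\]
Deleting the other $d-1$ values leaves a polynomial $X_1$ with $r$ monomials and size at most $s/d$, and
\begin{equation}
\label{eq:recursion}
\ord X\le(d-1)f(s')+\ord X_1~.
\end{equation}
There are three cases.

\smallskip\noindent
(a) If $r=1$, then $\ord X_1=0$. Also $o\ge d(d-1)/2\ge(d-1)^{5/4}$, so the right-hand side of \eqref{eq:recursion} is at most $f(s)$.

\smallskip\noindent
(b) If $r\ge2$ and $d\ge3$, then $o\ge d(d-1)$. By induction, the right-hand side of \eqref{eq:recursion} is at most
\[
\frac{(d-1)^{1/5}+1}{d^{4/5}}\,f(s)\le f(s)~.
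\]

\smallskip\noindent
(c) It remains to treat the case in which every $b$ with $o_b=o$ has $d=2$ and $r\ge2$. Then $k\ge4$ and $o\ge2$. Let $s_1$ be the size of $X_1$ after its common factor is removed. We show that $b$ can be chosen so that
\begin{equation}
\label{eq:fivesixths}
s'+s_1\le 5s/6~.
\end{equation}
This suffices. Indeed, by \eqref{eq:recursion}, induction, and concavity,
\[
\ord X\le f(s')+f(s_1)\le2(5/12)^{4/5}f(s)\le f(s)~,
\]
where the last step uses $(12/5)^4>32$.

If $o\ge3$, then $s'\le s/3$ and $s_1\le s/2$, which gives \eqref{eq:fivesixths}.

If $o=2$, then each $b$ with $o_b=2$ occurs in exactly two of the forests, once in each. Let $ts/2$ be the total size of these trees $b$, where $0<t\le1$. Then $s'\le ts/2+(1-t)s/3$. Among the $\binom k2$ pairs of forests, some pair shares such trees of total size at least $ts/(k(k-1))$. Choose $b$ among these shared trees, and let $X_1$ consist of this pair. We obtain
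\[
\frac{s'+s_1}{s}\le\frac13+\frac t6+\frac2k-\frac{2t}{k(k-1)}~.
\]
The right-hand side is linear in $t$. At $t=0$ it is at most $5/6$ because $k\ge4$. At $t=1$ it is at most $5/6$ because $(k-3)(k-4)\ge0$. This proves \eqref{eq:fivesixths}.
\end{proof}

Proposition \ref{prop:order} produces a nonzero moment. The following lemma, proved in the Appendix, shows that it can be taken not too small. This is the only place where the rationality of $\kappa$ is used.

\begin{lemma}
\label{lem:gap}
Let $\kappa=p/q$ with integers $0\le p<q$. Let $w\ge2$, and let the $c_a$ be integers, finitely many of them nonzero. If $\sum_a c_aM_a(\sigma)\ne0$ for some shape with $w$ rays, then for some shape with $w$ rays,
\[
\Big|\sum_a c_aM_a(\sigma)\Big|\ge(qw)^{-6w}~.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:upper}}

The observed tree has no root, so we sum a rooted statistic over all its branches. A complex weight then separates the contributions of branches of different sizes.

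\medskip\noindent
\emph{Choosing a shape.}
Let $\beta_S(a)$ be the number of branches of $S$ isomorphic to $a$. Delete the centroid of $S$, or the edge between the two centroids if there are two. This leaves a rooted forest. The branches of $S$ with at most $\ell/2$ vertices are exactly the subtrees of this forest formed by a vertex and all its descendants.

The multiset of these subtrees determines the forest: a largest one is a component, so we may remove its subtrees from the list and repeat. The forest in turn determines $S$. Hence the smallest size $m_0$ of a tree $a$ with $\beta_S(a)\ne\beta_{S'}(a)$ satisfies $m_0\le\ell/2$. Put
\[
\Delta_m(\sigma)=\sum_{|a|=m}\left(\beta_S(a)-\beta_{S'}(a)\right)M_a(\sigma)~.
\]

Branches of size $m_0$ in one seed are disjoint, so the trees that contribute to $\Delta_{m_0}$ have total size at most $2\ell$. By Proposition \ref{prop:order} and \eqref{eq:order}, $\Delta_{m_0}$ is nonzero on a shape with at most $f(2\ell)$ rays. By \eqref{eq:marginals}, it is then nonzero on some shape with any larger number of rays.

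Lemma \ref{lem:gap} now gives a shape $\sigma$ with $2\le w\le f(2\ell)$ rays such that, writing $\Delta_m=\Delta_m(\sigma)$ and $J=C_1\ell^{4/5}\log\ell$,
\begin{equation}
\label{eq:delta}
\Delta_m=0\ \text{ for }m<m_0~,\qquad|\Delta_{m_0}|\ge e^{-J}~,\qquad\sum_m|\Delta_m|\le e^{J}~.
\end{equation}
Here $C_1$ depends only on $\kappa$. The last bound uses $M_a(\sigma)\le(2\ell)^w$.

\medskip\noindent
\emph{The statistic.}
Set
\[
L=\ell^{13/15}\log\ell~,\qquad\varphi_0=\ell^{-1/15}~,\qquad j=\lceil K\ell^{13/15}\rceil~,
\]
where the constant $K$ is chosen below. Let $|\varphi|\le\varphi_0$ and $\theta=e^{\mathrm{i}\varphi}-1$. For a directed edge $e$ of the infinite tree, let $g_e$ be the $x^{\otimes w}$-measure of the tuples of rays that lie on the head side of $e$ and have shape $\sigma$ as seen from the head. Let $x_e$ be the mass on the tail side. Define
\[
Y=\sum_e g_e\,x_e^{\,j}\,\exp(-\theta x_e)~.
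\]

Given $w+1$ rays, at most one directed edge has the first $w$ of them on its head side, with shape $\sigma$, and the last on its tail side. Indeed, such an edge lies on the path from the last ray to the subtree spanned by the others, and $\sigma$ prescribes its distance from that subtree. Hence $\sum_e g_ex_e\le W^{w+1}$. Since $-\mathrm{Re}\,\theta\le\varphi_0^2/2$, the sum defining $Y$ converges absolutely, and
\begin{equation}
\label{eq:Ybound}
|Y|\le W^{w+j}e^{\varphi_0^2W/2}~.
\end{equation}
For large $\ell$ we have $w+j\le\ell$, and the gamma distribution of $W$ gives
\begin{equation}
\label{eq:H}
H:=\EXP\left[W^{w+j}e^{\varphi_0^2W/2}\right]\le(\ell-2\kappa)^{(w+j)}e^{2\ell\varphi_0^2}\le(2\ell)^{w+j}e^{2\ell\varphi_0^2}~.
\end{equation}

Define $Y_n$ in the same way on $T_n$, giving each vertex mass $W/n$ and replacing rays by paths to vertices. For every fixed edge, the mass on either side converges to its value under $x$. The edge associated with $w+1$ distinct rays, if there is one, is determined by finite initial segments of those rays. Since $x$ has no atoms, Scheff\'e's lemma gives $Y_n\to Y$ almost surely. The bound \eqref{eq:Ybound} also holds for $Y_n$, so $\EXP Y_n\to\EXP Y$.

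The variable $W$ is independent of $T_n$ and has the same law for both seeds. Thus $\EXP[Y_n\mid T_n]$ is a function of the unlabeled tree, the same for both seeds, and it is bounded by $H$. We conclude that
\begin{equation}
\label{eq:tv}
2H\,\delta(S,S')\ge\left|\EXP_SY-\EXP_{S'}Y\right|~.
\end{equation}
To estimate the right-hand side, we divide the directed edges into three classes.

\medskip\noindent
\emph{Edges of the seed.}
The two sides of such an edge evolve independently. If its head branch in the seed is $a$, then its term in $Y$ has expectation
\[
M_a(\sigma)\,(\ell-|a|-\kappa)^{(j)}\,e^{-\mathrm{i}\varphi(\ell-|a|-\kappa+j)}~.
\]
So the contribution of these edges to $\EXP_SY-\EXP_{S'}Y$ has modulus $|P(e^{\mathrm{i}\varphi})|$, where
\[
P(\zeta)=\sum_{m=m_0}^{\ell-1}\Delta_m\,(\ell-m-\kappa)^{(j)}\,\zeta^{m-m_0}~.
\]
Let $R=(\ell-m_0-\kappa)^{(j)}$, so that $R\ge(\ell/3)^j$. By \eqref{eq:delta}, $|P(0)|\ge Re^{-J}$, and $|P|\le Re^J$ on the unit circle. Since $\log|P|$ is subharmonic,
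\[
-J\le\frac1{2\pi}\int_{-\pi}^{\pi}\log\frac{|P(e^{\mathrm{i}\varphi})|}{R}\,d\varphi
\le\frac{\varphi_0}{\pi}\max_{|\varphi|\le\varphi_0}\log\frac{|P(e^{\mathrm{i}\varphi})|}{R}+J~.
\]
As $J/\varphi_0=C_1L$, we can fix $|\varphi|\le\varphi_0$ such that
\begin{equation}
\label{eq:signal}
|P(e^{\mathrm{i}\varphi})|\ge(\ell/3)^je^{-2\pi C_1L}~.
\end{equation}

\medskip\noindent
\emph{New edges directed away from the seed.}
For these edges $x_e=W-x(u)$, where $u$ is the head. Their total contribution is therefore a function of the family of trees that grow from the new children of the seed vertices. These children are born according to a pure birth process with initial rate $\ell-2\kappa$ and increments $\kappa$, whatever the seed is. So the contribution has the same expectation under $S$ and $S'$.

\medskip\noindent
\emph{New edges directed toward the seed.}
Here $x_e=x(u)$, where $u$ is the tail, and $g_e\le W^w$. By the independence of $W$ and $x/W$, together with \eqref{eq:newmass} and \eqref{eq:H}, the expected contribution under either seed has modulus at most
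\begin{equation}
\label{eq:error}
\frac{H}{\EXP W^j}\;\EXP\sum_{u\text{ new}}x(u)^j\le(2\ell)^we^{2\ell\varphi_0^2}\cdot2\ell\,j!\le e^{L}j^j
\end{equation}
for large $\ell$.

\medskip\noindent
\emph{Conclusion.}
For large $\ell$ we have $(\ell/(3j))^j\ge e^{KL/10}$. Take $K=10(2\pi C_1+2)$. Then \eqref{eq:error} is less than a quarter of the right-hand side of \eqref{eq:signal}. By \eqref{eq:H} and \eqref{eq:tv},
\[
\delta(S,S')\ge\frac{(\ell/3)^je^{-2\pi C_1L}}{4(2\ell)^{w+j}e^{2\ell\varphi_0^2}}\ge e^{-CL}~.
\]
This is the first assertion of the theorem.

For the second, write $\eta=e^{-CL}$ and fix $n$. Since $\delta_n\ge\delta$, for each pair of non-isomorphic seeds there is a set of unlabeled trees whose probabilities under the two seeds differ by at least $\eta$. There are at most $16^\ell$ pairs. By Hoeffding's inequality, the empirical frequencies of all these sets are within $\eta/3$ of their true probabilities, except with probability at most $2\cdot16^\ell e^{-2N\eta^2/9}$. On this event the true seed is the only one whose probabilities are all within $\eta/3$ of the frequencies, and the algorithm outputs it. Enlarging $C$ completes the proof.
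\hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}
\label{sec:lowerproof}

For planted trees $a$ and $b$, let $[a,b]$ be the planted tree whose root has the two subtrees $a$ and $b$. Starting from a pair $A_0,B_0$ chosen below, define
\[
A_{i+1}=\big[[A_i,A_i],[B_i,B_i]\big]~,\qquad B_{i+1}=\big[[A_i,B_i],[A_i,B_i]\big]~.
\]
If $A_0$ and $B_0$ are not isomorphic, then neither are $A_i$ and $B_i$. For $i\ge1$ these two trees have the same size $m_i$, and $m_{i+1}=4m_i+3$. Each step thus multiplies the size by about four. We show that it squares the distance.

Let $\mu_a$ be the law of the unlabeled rooted tree grown from $a$ until time $\log2$. The two subtrees of $[a,b]$ and the new offspring of its root evolve independently. Hence $\mu_{[a,b]}=\langle\mu_a,\mu_b\rangle$, where $\langle\cdot,\cdot\rangle$ is a symmetric bilinear operation on signed measures that satisfies
\[
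\|\langle\mu,\mu'\rangle\|_1\le\|\mu\|_1\|\mu'\|_1~.
\]

Write $\mu_{A_i}=\bar\mu+\xi$ and $\mu_{B_i}=\bar\mu-\xi$. Then $\bar\mu$ is a probability measure, and $d_i=\|\xi\|_1$ is the total variation distance between $\mu_{A_i}$ and $\mu_{B_i}$. Put $U_0=\langle\bar\mu,\bar\mu\rangle$, $U_1=\langle\bar\mu,\xi\rangle$, and $U_2=\langle\xi,\xi\rangle$. Then
\begin{align*}
\mu_{A_{i+1}}-\mu_{B_{i+1}}
&=\langle U_0+2U_1+U_2,\,U_0-2U_1+U_2\rangle-\langle U_0-U_2,\,U_0-U_2\rangle\\
&=4\langle U_0,U_2\rangle-4\langle U_1,U_1\rangle~.
\end{align*}
It follows that $d_{i+1}\le4d_i^2$.

To start the recursion, let $A_0$ be a complete binary tree with $k$ leaves, and let $B_0$ be obtained by giving one leaf a child. By symmetry, this leaf may be chosen uniformly at random. The measure $\mu_\bullet$ charges every finite rooted tree, so the law of the tree grown from a planted two-vertex path has a density $\psi$ with respect to it. Comparing the subtrees that grow from the $k$ leaves gives
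\[
d_0\le\frac12\,\EXP\left|\frac1k\sum_{r=1}^k\psi(\tau_r)-1\right|~,
\]
where the $\tau_r$ are independent with law $\mu_\bullet$. By the law of large numbers in $L^1$, we can fix $k$ so that $d_0\le1/8$. Then
\begin{equation}
\label{eq:squaring}
4d_i\le2^{-2^i}\le e^{-c\sqrt{m_i}}~.
\end{equation}

Now let $S$ be any tree with $\ell>2m_i$ vertices that has $A_i$ as a branch, and obtain $S'$ by replacing that branch with $B_i$. Distinct branches of the same size less than $\ell/2$ are disjoint. So $\beta_{S'}(A_i)=\beta_S(A_i)-1$, and the two seeds are not isomorphic.

The parts outside the branch evolve with the same law. Therefore the unlabeled trees grown from $S$ and $S'$ can be coupled to agree at time $\log2$, except with probability $d_i$. If they agree and have at most $n$ vertices, we continue them identically. This gives
\begin{equation}
\label{eq:coupling}
\delta_n(S,S')\le d_i+\PROB\{\text{there are more than $n$ vertices at time }\log2\}~.
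\end{equation}
The number of births by time $\log2$ is negative binomial with parameters $\ell-2\kappa$ and $1/2$, so its mean is at most $\ell$. By a Chernoff bound, the last probability is at most $e^{-c\ell}$ when $n\ge3\ell$.

Finally, take the largest $i$ with $m_i<\ell/2$, so that $m_i\ge c\ell$. Let $S$ consist of $A_i$ with a path of $\ell-m_i$ vertices attached to its root. Both $S$ and $S'$ have maximum degree three, and \eqref{eq:squaring} and \eqref{eq:coupling} give the bound on $\delta_n$. The laws of $N$ independent trees are at distance at most $N\delta_n(S,S')$. This must be at least $1/2$ if an algorithm succeeds with probability $3/4$ for both seeds.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:random}}

By \eqref{eq:squaring} and \eqref{eq:coupling}, it suffices to show that, with probability tending to one, $S$ has a branch isomorphic to some $A_i$ with $c\log\ell\le m_i<\ell/2$.

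Write $m=m_i$. By the hook length formula, a uniform random recursive tree with $m$ vertices is isomorphic to $A_i$, as a rooted tree, with probability
\[
\Big(|\mathrm{Aut}(A_i)|\prod_{u\ne\text{root}}|(A_i)_u|\Big)^{-1}~,
\]
where $(A_i)_u$ is the subtree of $u$. As $A_i$ is binary, $|\mathrm{Aut}(A_i)|\le2^m$. Let $\pi_i$ be the larger, for $A_i$ and $B_i$, of the sum of the logarithms of all subtree sizes. Then $\pi_{i+1}\le4\pi_i+3\log m_{i+1}$, so $\pi_i=O(4^i)$. The probability above is therefore at least $e^{-Cm}$.

The expected number of vertices of $S$ whose subtree has $m<\ell$ vertices is $\ell/(m(m+1))$; see Devroye \cite{Dev91}. Given its size, such a subtree is a uniform random recursive tree. Hence we can choose $i$ with $m_i$ of order $\log\ell$ so that the number $G$ of vertices whose subtree is isomorphic to $A_i$ has $\EXP G\ge\ell^{3/4}$.

Changing the parent of one vertex alters only the subtrees rooted on two ancestral lines. Each line contains at most one subtree of size $m$, so $G$ changes by at most two. The parents are chosen independently, and the Efron--Stein inequality gives $\mathrm{Var}(G)\le2\ell$. By Chebyshev's inequality, $\PROB\{G=0\}\le2\ell^{-1/2}$.
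\hfill$\square$

\section{Appendix}

Here we prove Lemma \ref{lem:gap}. The individual moments $M_a(\sigma)$ may have very large denominators, which come from long paths of new vertices. We remove these by taking finite differences in the lengths of the paths.

The \emph{skeleton} of a shape $\sigma$ is the rooted tree formed by the vertices that lie on at least two of its rays. Let $w_u$ be the number of rays through a skeleton vertex $u$. A \emph{slot} of $u$ is a child of $u$ that lies on some ray. A slot is either a skeleton vertex or lies on a single ray.

Call a skeleton vertex a \emph{fork} if it has at least two slots, and \emph{plain} otherwise. There are at most $w-1$ forks, and together they have at most $2w-2$ slots. Directly above each fork $u$ lies a maximal path of $n_u\ge0$ plain vertices, each carrying $w_u$ rays. Every plain vertex lies on one of these paths.

Iterating the computation that led to \eqref{eq:product} expresses $M_a(\sigma)$ as a finite sum over \emph{placements}. A placement declares the root to be old and every slot to be old or new, in such a way that all slots of a new vertex are new. It also embeds the old vertices injectively in $a$, preserving the root and the parent relation. By \eqref{eq:factorial}, its value is the product of the following factors.
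\begin{enumerate}
\item A skeleton vertex with $i$ new slots contributes $\lambda(\lambda+\kappa)\cdots(\lambda+(i-1)\kappa)$. Here $\lambda$ is the initial weight of its image in $a$ if it is old, and $\lambda=1-\kappa$ if it is new.
\item A new skeleton vertex $u$ also contributes $1/(w_u-\kappa)$.
\item An old slot that lies on a single ray contributes $|b|-\kappa$, where $b$ is the subtree of its image in $a$. A new slot on a single ray contributes $(1-\kappa)/(1-\kappa)=1$.
\end{enumerate}
In particular, each new plain vertex on the path above a fork $u$ contributes in total
\[
\rho_u=\frac{1-\kappa}{w_u-\kappa}=\frac{q-p}{qw_u-p}~.
\]

Write $\Delta(\sigma)=\sum_a c_aM_a(\sigma)$. Among the shapes with $w$ rays and $\Delta(\sigma)\ne0$, choose one with the fewest skeleton vertices. Let $F$ be the set of its forks with $n_u\ge2$. For $I\subset F$, let $\sigma^I$ be obtained by decreasing $n_u$ by one for each $u\in I$. By minimality, $\Delta(\sigma^I)=0$ unless $I$ is empty, so
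\[
\Delta(\sigma)=\sum_{I\subset F}(-1)^{|I|}\Big(\prod_{u\in I}\rho_u\Big)\Delta(\sigma^I)~.
\]
Expand the right-hand side into terms indexed by $I$, a tree $a$, and a placement of $\sigma^I$.

In a given term, let $j_u$ be the number of new plain vertices on the path above $u$. Call $u\in F$ \emph{removable} if either $u\notin I$ and $j_u\ge2$, or $u\in I$ and $j_u\ge1$. In the first case, delete the lowest of these plain vertices and add $u$ to $I$. In the second case, do the reverse. This operation changes only the sign of the term, and it preserves the set of removable forks. Applying it at the first removable fork, in a fixed order, cancels in pairs all terms that have a removable fork.

In each remaining term, every $\rho_u$ occurs at most once. Apart from these and the integer $\pm c_a$, the factors are:
\begin{itemize}
\item at most one factor $1/(w_u-\kappa)=q/(qw_u-p)$ for each fork $u$;
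\item at most $2w-2$ factors of the first kind at forks;
\item at most $w-1$ factors of the first kind at old plain vertices, since on each path only the last old vertex can have a new slot;
\item at most $w$ factors of the third kind.
\end{itemize}
The factors in the last three items are integer multiples of $1/q$. Therefore $\Delta(\sigma)$ is an integer multiple of $1/Q$, where
\[
Q=q^{4w}\prod_{u\text{ fork}}(qw_u-p)^2\le(qw)^{6w}~.
\]
Since $\Delta(\sigma)\ne0$, the lemma follows.
\hfill$\square$

\end{document}
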